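\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{thmblank}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remblank}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\hA}{\widehat{A}}
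\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\title[Weak ordinarity of general twists]{Weak ordinarity of general twists, and Raynaud's theorem in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of maximal Albanese dimension over a number field. We show that for a set of primes $v$ of positive density, the Frobenius maps $H^i(X_{\bar v},P)\to H^i(X_{\bar v},P^p)$ are bijective for general $P\in\Pic^0(X_{\bar v})$.

This is a version of Raynaud's theorem on curves in every dimension, and it proves the weak ordinarity conjecture for these varieties after a general twist. It also determines the growth of mod $p$ Betti numbers in their abelian covers.
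\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve in positive characteristic need not be ordinary. Raynaud discovered that this defect always disappears after twisting by a general line bundle (\cite[Th\'eor\`eme 4.1.1]{Ray82}):

\begin{thmblank}
Let $X$ be a smooth projective curve over an algebraically closed field of characteristic $p>0$. For general $P\in\Pic^0(X)$, the Frobenius map $H^1(X,P)\to H^1(X,P^p)$ is bijective.
\end{thmblank}

This result controls the $p$--ranks of abelian covers, and is a basic tool in the study of fundamental groups of curves (\cite{Tam03,Ton10}). We ask what remains of it in higher dimension. Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, over an algebraically closed field of characteristic $p$. We call $(X,a)$ \emph{weakly ordinary after a general twist} if for general $P\in\hA$ and all $i$, the Frobenius map
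\[ H^i(X,a^*P)\longrightarrow H^i(X,a^*P^p) \]
is bijective.

The same condition at $P=\cO_A$ says that $X$ is \emph{weakly ordinary}, and it implies the twisted one by semicontinuity. The weak ordinarity conjecture (\cite{MS11}) predicts that every smooth projective variety in characteristic zero has a dense set of weakly ordinary reductions. It is known for abelian surfaces and K3 surfaces (\cite[Chapter VI]{DMOS82}, \cite{BZ09}), but to our knowledge it is open even for curves. Raynaud's theorem gives its twisted form in dimension one. We prove the twisted form for all varieties of maximal Albanese dimension.

\begin{thmletter}[Theorem \ref{main}]\label{A}
Let $X$ be a smooth projective variety over a number field $K$, and let $a\colon X\to A$ be a morphism to an abelian variety which is generically finite onto its image. Then there is a finite extension $K'/K$ such that, for all but finitely many primes $v$ of $K'$ of degree one, $(X_{\bar v},a_{\bar v})$ is weakly ordinary after a general twist.
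\end{thmletter}

\begin{remblank}\leavevmode
\begin{itemize}
\item These primes have density one in $K'$, and the primes of $K$ below them have positive density. Some splitting condition is needed: for the surfaces of Example \ref{triple}, the conclusion fails at all large $p\equiv2\pmod3$.
\item We assume nothing about the reductions of $A$.
\item For curves, $A$ may be any non--zero quotient of the Jacobian. Theorem \ref{A} then says that $\hA$ is not contained in Raynaud's theta divisor, which does not follow from his theorem.
\end{itemize}
\end{remblank}

Over other fields of characteristic zero, we obtain a statement in the form of the conjecture itself.

\begin{thmletter}[Theorem \ref{dense}]\label{B}
A smooth projective variety of maximal Albanese dimension in characteristic zero has a dense set of reductions which are weakly ordinary after a general twist.
\end{thmletter}

\begin{remblank}
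We do not prove the untwisted conjecture. Removing the hypothesis on the Albanese dimension from Theorem \ref{B} is equivalent to proving it for all varieties (Example \ref{product}).
\end{remblank}

Our last theorem extends results of Raynaud (\cite[\S4.3]{Ray82}) and Tamagawa (\cite{Tam03}) on covers of curves. Write $n=\dim X$ and $g=\dim A$.

\begin{thmletter}[Theorem \ref{covers}]\label{C}
Let $v$ be one of the primes of Theorem \ref{A}, with residue characteristic $p$. For $N$ prime to $p$, let $X_N\to X_{\bar v}$ be the pullback of multiplication by $N$ on $A_{\bar v}$. Then
\[ \dim_{\bF_p}H^n_{\text{\'et}}(X_N,\bF_p)=\chi(X,\omega_X)\,N^{2g}+O(N^{2g-1}), \]
and the other mod $p$ Betti numbers of $X_N$ are $O(N^{2g-1})$.
\end{thmletter}

The closest earlier work in higher dimension is the generic vanishing theory of Hacon--Patakfalvi and Baudin (\cite{HP16,HP22,Bau25a,Bau25b}). It describes twisted cohomology in characteristic $p$ modulo the part on which Frobenius is nilpotent. Theorem \ref{A} shows that, at the primes in question, a general twist has no such part.

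\subsection{Ideas of the proof}

By Serre duality, we must show that the Cartier operator $H^0(X,\omega_X\otimes P^p)\to H^0(X,\omega_X\otimes P)$ has non--zero determinant. Let $r$ be the dimension of these spaces. There are three steps.
\begin{enumerate}
\item \emph{Trade the twist for a family.} The determinant is the Cartier operator on the alternating top forms of $X^r$. Let $\sigma\colon X^r\to A$ be the sum map. As $P$ varies, these forms generate an M--regular subsheaf $\cG\subseteq\sigma_*\omega_{X^r}$. By a theorem of Pareschi and Popa, it suffices to show that the Cartier operator is non--zero on the \emph{sheaf} $\cG$. This is a question about the fibers of $\sigma$. For a curve in its Jacobian, $r=g-1$ and $\sigma$ is generically finite, so the answer is immediate. In general the fibers have large dimension.

\item \emph{Show that $\cG$ generates full isotypic components of the monodromy.} A constant Hodge structure could a priori occur as a tensor factor in the cohomology of the fibers, and we would then be facing the untwisted conjecture. We exclude this with the Tannaka groups of Kr\"amer and Weissauer (\cite{KW15}). The Hodge grading normalizes the Tannaka group, just as Galois groups do in \cite{LS20,JKLM22}, and it therefore lies in that group up to scalars. This needs an irreducible representation, so we first pass to a Galois closure of $a$ and treat each irreducible representation of its group separately.

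\item \emph{Differentiate.} Locally exact classes are stable under the Gauss--Manin connection (\cite{Kat70}). If the Cartier operator killed $\cG$, it would therefore kill the components found in the second step. This is impossible when crystalline Frobenius preserves them, which happens at split primes. Horizontality is a classical tool for Hasse invariants (see \cite{Ogu01}). For recent results on generic ordinarity in explicit families, see \cite{Zhu26}.
\end{enumerate}

\subsection{Notations}
\begin{itemize}
\item Varieties are geometrically integral, and $\dim X>0$. Number fields are subfields of $\overline\bQ\subseteq\bC$. ``Almost all'' means all but finitely many.
\item A prime $v$ of $K$ has \emph{degree one} if $K_v=\bQ_p$. For an object $X$ over $K$ and almost all $v$, we write $X_v$ for its reduction and $X_{\bar v}$ for its geometric reduction. A statement about geometric reductions at almost all primes of degree one remains true when $K$ is enlarged.
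\item $A$ is an abelian variety of dimension $g$ and $\hA=\Pic^0(A)$. Pullbacks of $P\in\hA$ are also denoted by $P$.
\item $F$ is the absolute Frobenius and $\Fil$ is the Hodge filtration.
\item For a character $\psi$ of $\pi_1(A(\bC))$, the associated local system is $L_\psi$.
\end{itemize}

\section{Preliminaries}

\subsection{The Cartier operator and M--regular sheaves}

Let $X$ be smooth and projective of dimension $n$ over an algebraically closed field of characteristic $p$. There are exact sequences of vector bundles
\[ 0\to\cO_X\to F_*\cO_X\to B^1_X\to0,\qquad 0\to B^n_X\to F_*\omega_X\xrightarrow{\,C\,}\omega_X\to0, \]
where $C$ is the Cartier operator. They are exchanged by Serre duality. For a line bundle $P$, Frobenius is bijective on all $H^i(X,P)$ if and only if $B^1_X\otimes P$ has no cohomology, which is an open condition on $P$. Twisting $C$ gives
\[ C_P\colon H^0(X,\omega_X\otimes P^p)\to H^0(X,\omega_X\otimes P). \]
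This map has kernel $H^0(X,B^n_X\otimes P)$, and it is dual to Frobenius on $H^n(X,P^{-1})$.

A coherent sheaf $\cG$ on $A$ is \emph{M--regular} if for every $i>0$, the locus of $P\in\hA$ with $H^i(A,\cG\otimes P)\neq0$ has codimension greater than $i$. The next result holds over any algebraically closed field.

\begin{thm}[{\cite[Proposition 2.13]{PP03}}]\label{cgg}
If $\cG$ is M--regular and $U\subseteq\hA$ is a dense open subset, then the evaluation map $\bigoplus_{P\in U}H^0(A,\cG\otimes P)\otimes P^{-1}\to\cG$ is surjective.
\end{thm}

We apply it to Frobenius pushforwards, in the spirit of \cite{HP22,Bau25a}.

\begin{lem}\label{detect}
In characteristic $p$, let $\cG$ be M--regular and let $\kappa\colon F_*\cG\to\cG'$ be a non--zero morphism of coherent sheaves on $A$. Then every dense open subset of $\hA$ contains some $P$ for which $\kappa$ induces a non--zero map $H^0(A,\cG\otimes P^p)\to H^0(A,\cG'\otimes P)$.
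\end{lem}
\begin{proof}
We have $H^i(A,F_*\cG\otimes P)=H^i(A,\cG\otimes P^p)$, and multiplication by $p$ on $\hA$ is finite. Hence $F_*\cG$ is M--regular, and Theorem \ref{cgg} applies to it.
\end{proof}

In characteristic zero, M--regular sheaves come from the Chen--Jiang decomposition.

\begin{thm}[{\cite{CJ18}, \cite[Theorem A]{PPS17}}]\label{CJ}
Let $\sigma\colon Y\to A$ be a morphism from a smooth complex projective variety. Then $\sigma_*\omega_Y=\cR\oplus\cR'$, where $\cR$ is M--regular and $H^0(A,\cR'\otimes P)=0$ for general $P$.
\end{thm}

By Theorem \ref{cgg}, $\cR$ is the image of the evaluation map of $\sigma_*\omega_Y$ for every small enough $U$. It is therefore preserved by all endomorphisms of $\sigma_*\omega_Y$, and it is defined over $\overline\bQ$ whenever $\sigma$ is. We call it the \emph{regular part}.

\subsection{Convolution of perverse sheaves}

In the rest of this section we work over $\bC$. Perverse sheaves on $A$ have non--negative Euler characteristic, and those with Euler characteristic zero are called \emph{negligible}. For a perverse sheaf $M$, let $M^{*r}$ be the derived pushforward of $M^{\boxtimes r}$ under the sum map $A^r\to A$, and put $M_r={}^{\mathfrak p}H^0(M^{*r})$.

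\begin{thm}[{\cite[Theorem 1.1, \S4 and \S13]{KW15}; see also \cite[\S4.3]{JKLM22}}]\label{KW}
Let $M$ be a perverse sheaf on $A$ with complex coefficients.
\begin{enumerate}
\item The Euler characteristic of $M\otimes L_\psi$ does not depend on $\psi$. There is a character $\psi$ of finite order with $H^i(A,M\otimes L_\psi)=0$ for all $i\neq0$.
\item The perverse cohomology of $M^{*r}$ in non--zero degrees is negligible. If $M$ is negligible, then so is $M_r$.
\item Let $M$ be simple and not negligible, let $\psi$ be as in (1), and put $V=H^0(A,M\otimes L_\psi)$. The cohomology of $M_r\otimes L_\psi$ is concentrated in degree zero, where the K\"unneth formula identifies it with $V^{\otimes r}$. There is a closed subgroup $G\subseteq\GL(V)$, acting irreducibly, such that for every $r\geq1$ the image of $\End(M_r)\to\End(V^{\otimes r})$ is $\End_G(V^{\otimes r})$.
\end{enumerate}
\end{thm}

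Here $G$ is the Tannaka group of $M$ in the category of perverse sheaves modulo negligible ones, for the fiber functor $H^0(A,-\otimes L_\psi)$.

\subsection{Hodge modules}\label{hodge}

We use Saito's theory (\cite{Sai88,Sai90}). Polarizable pure Hodge modules with rational coefficients form a semisimple category. Each of them is a direct sum of intermediate extensions $\IC(\mathbb V)$ of polarizable variations of Hodge structure. Convolution lifts to complexes of Hodge modules, and the decomposition theorem holds for them.

Let $\NN$ be such a module on $A$, with complex perverse sheaf $\NN_\bC$. By the theorem of the fixed part (\cite[Theorem 7.22]{Sch73}), the endomorphisms of the underlying rational perverse sheaf form a Hodge structure $E$ of weight zero, and the evaluation $E\otimes\NN\to\NN$ is a morphism of Hodge modules. In particular, it makes sense to speak of endomorphisms of $\NN_\bC$ of type $(j,-j)$.

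If $\psi$ has finite order, choose an isogeny $\lambda\colon A'\to A$ trivializing $L_\psi$. Then $H^0(A,\NN_\bC\otimes L_\psi)$ is an eigenspace for $\ker\lambda$ in the complexification of the Hodge structure $H^0(A',\lambda^*\NN)$. We grade it by the first Hodge index. An endomorphism of type $(j,-j)$ shifts this grading by $j$.

Now let $\sigma\colon Y\to A$ and $\cR$ be as in Theorem \ref{CJ}. Let $S\subseteq\sigma(Y)$ be a smooth dense open subset over which $\sigma$ is smooth of relative dimension $d$. Put $\bH=R^d\sigma_*\bQ|_S$, so that $\sigma_*\omega_Y|_S=\omega_S\otimes\Fil^d(\bH\otimes\cO_S)$.

\begin{lem}\label{endo}
Let $\alpha$ be an endomorphism of type $(0,0)$ of the local system $\bH_\bC$.
\begin{enumerate}
\item Its action on $\sigma_*\omega_Y|_S$ extends to $\sigma_*\omega_Y$. In particular, it preserves $\cR$.
\item If $\alpha$ is a rational idempotent and $\IC(\alpha\bH)$ is negligible, then $\alpha\cR=0$.
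\end{enumerate}
\end{lem}
\begin{proof}
(1) A constant multiple of $\int x\wedge\bar y$ is a flat non--degenerate hermitian form on $\bH_\bC$. It is positive on $H^{d,0}$, and the Hodge decomposition is orthogonal for it. The adjoint $\alpha^*$ is therefore flat of type $(0,0)$. At each point of $S$, the squared operator norm of $\alpha$ on $H^{d,0}$ is an eigenvalue of the flat endomorphism $\alpha^*\alpha$, so this norm is bounded on $S$.

For an analytic open subset $U\subseteq A$, a holomorphic top form on $\sigma^{-1}(U\cap S)$ extends to $\sigma^{-1}(U)$ if and only if it is square integrable locally over $U$. By Fubini's theorem, $\alpha$ preserves this condition. The resulting endomorphism of $\sigma_*\omega_Y$ is algebraic by GAGA.

(2) By \cite{Sai91}, $\sigma_*\omega_Y$ is the first non--zero step of the Hodge filtration on the right $\mathcal D$--module underlying $\IC(\bH)$. Hence $\alpha\sigma_*\omega_Y$ is either zero or the first non--zero step for $\IC(\alpha\bH)$. By strictness of the Hodge filtration, applied after an isogeny, we obtain for $\psi$ of finite order an inclusion
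\[ H^0(A,\alpha\sigma_*\omega_Y\otimes_\bC L_\psi)\subseteq H^0(A,\IC(\alpha\bH)_\bC\otimes L_\psi). \]
The right side vanishes for some such $\psi$ by Theorem \ref{KW}(1). By semicontinuity, $\alpha\sigma_*\omega_Y\otimes P$ has no sections for general $P$. Theorem \ref{cgg} now gives $\alpha\cR=0$.
\end{proof}

\section{The main theorems}

\subsection{Endomorphisms of convolution powers}

Let $\MM$ be a polarizable pure Hodge module on a complex abelian variety $A$, and put $\MM_r=\cH^0(\MM^{*r})$. Let $\iota\in\End(\MM)\otimes\bC$ be an idempotent such that the perverse sheaf $M=\iota\MM_\bC$ is simple. It induces an idempotent $\iota_r$ of type $(0,0)$ on $\MM_{r,\bC}$, with image $M_r$.

\begin{prop}\label{pure}
Let $\alpha$ be an endomorphism of $\MM_{r,\bC}$ with $\alpha=\iota_r\alpha\iota_r$. If $\alpha$ has type $(j,-j)$ with $j\neq0$, then its image is negligible.
\end{prop}
\begin{proof}
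By Theorem \ref{KW}(2), we may assume that $M$ is not negligible. Take $\psi$, $V$ and $G$ as in Theorem \ref{KW}(3), and put $B_m=\End_G(V^{\otimes m})$ for $m\geq1$. Adding the scalars to $G$ does not change the $B_m$, so we assume that $G$ contains them. The group $G$ is reductive, because it acts faithfully and irreducibly. It is therefore the pointwise stabilizer of its invariants in the spaces $V^{\otimes m}\otimes(V^\vee)^{\otimes m'}$ (\cite[I, Proposition 3.1]{DMOS82}). The scalars force $m=m'$, so
\begin{equation}\label{commutant}
G=\{\,h\in\GL(V)\mid h^{\otimes m}\text{ commutes with }B_m\text{ for all }m\,\}.
\end{equation}

Let $\mu\colon\bG_m\to\GL(V)$ define the grading of \S\ref{hodge}. The identification $H^0(A,M_m\otimes L_\psi)=V^{\otimes m}$ respects the gradings, since the K\"unneth formula and the perverse Leray spectral sequence lift to Hodge modules. The algebra $\End(M_m)=\iota_m\End(\MM_{m,\bC})\iota_m$ is spanned by elements of pure type. Thus $B_m$ is spanned by eigenvectors for conjugation by $\mu$. By \eqref{commutant}, $\mu$ normalizes $G$.

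We claim that $\mu$ takes values in $G$. Let $\xi\in\End(V)$ be its derivative. For $h\in G$, differentiating $\mu(z)h\mu(z)^{-1}h^{-1}\in G$ gives $\xi-h\xi h^{-1}\in\Lie G$. Choose a $G$--stable complement to $\Lie G$ in $\End(V)$. The component of $\xi$ in this complement is $G$--invariant, so it is a scalar by Schur's lemma. As scalars lie in $\Lie G$, this component is zero. The claim follows.

Consequently, $\mu$ commutes with $B_r$. Since $\alpha$ shifts the grading by $j\neq0$, it acts by zero on $V^{\otimes r}$. Its image $I$ is a direct summand of the semisimple perverse sheaf $M_r$, and the surjection $M_r\to I$ splits. Hence $I\otimes L_\psi$ has no cohomology, and $I$ is negligible.
\end{proof}

\subsection{The Cartier operator in a family}\label{family}

Let $S$ be a smooth quasi--projective variety over a number field $K$, let $f\colon Y\to S$ be smooth and projective of relative dimension $d$, and let $s\in S(K)$. The fibers may be disconnected. Put $H=H^d(Y_s(\bC),\bQ)$ and $H_\dR=H^d_\dR(Y_s/K)$. For almost all $v$ of degree one, crystalline Frobenius is a linear automorphism $\varphi_v$ of $H_\dR\otimes K_v$.

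We first find projectors which commute with $\varphi_v$. Let a finite group $W$ act on $Y$ over $S$. Let $D\to Y$ be a morphism, with $D$ smooth and projective over $S$, and put
\[ T=\ker\bigl(H\to H^d(D_s(\bC),\bQ)\bigr). \]
Assume that $T$ is $W$--stable and that $H=T\oplus T^\perp$ for the cup product. Extending by zero on $T^\perp$, we view
\[ \cE=\End_{\pi_1(S(\bC),s)\times W}(T) \]
inside $\End(H)$. This algebra is semisimple by \cite[Th\'eor\`eme 4.2.6]{Del71}. Let $Z$ be its center.

\begin{prop}\label{center}
There is a finite extension $K'/K$ such that every idempotent of $Z\otimes\bC$ lies in $\End(H_\dR)\otimes_KK'$, and commutes with $\varphi_v$ for almost all primes $v$ of $K'$ of degree one.
\end{prop}
\begin{proof}
Let $Q$ be a smooth projective compactification of $Y\times_SY$. By \cite[Th\'eor\`eme 4.1.1]{Del71}, the monodromy--invariant endomorphisms of $H$ are the image of
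\[ H^{2d}(Q)(d)\to H^{2d}(Y_s\times Y_s)(d)\to\End(H). \]
The algebra $\cE$ consists of the elements of this image which commute with $W$, kill $T^\perp$, and take values in $T$. This description uses only pullbacks along morphisms of smooth projective $K$--schemes, the K\"unneth formula and Poincar\'e duality. It therefore also defines an algebra $\cE_\dR\subseteq\End(H_\dR)$, and a Galois--stable algebra $\cE_p$ of endomorphisms of $p$--adic \'etale cohomology. Their centers satisfy $Z_\dR\otimes_K\bC=Z\otimes\bC$ and $Z_p=Z\otimes\bQ_p$.

Choose $N$ such that $K$ is unramified outside $N$, and such that the projective schemes and morphisms just used have good reduction outside $N$. For $p\nmid N$ and $v\mid p$, the crystalline comparison theorem (\cite{Fal89}) respects the same operations. It shows that $Z_p$ is crystalline at $v$, and that
\begin{equation}\label{cris}
D_{\mathrm{cris}}(Z_p)=Z_\dR\otimes_KK_v,
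\end{equation}
where Frobenius acts on the right by conjugation with crystalline Frobenius.

Let $m=\dim_\bQ Z$. The Galois group of $K$ acts on the \'etale algebra $Z_p$ by algebra automorphisms. This action cuts out an extension $K^{(p)}/K$ of degree at most $m!$. The extension is unramified outside $Np$, by smooth and proper base change. It is also unramified above $p$, because a crystalline representation with finite image is unramified (\cite{Fon94}). By Hermite's theorem, only finitely many fields $K^{(p)}$ occur for $p\nmid N$.

Let $K'$ contain all of them and split the \'etale algebra $Z_\dR$. Then all idempotents of $Z\otimes\bC$ lie in $Z_\dR\otimes K'$. If $v\nmid N$ is a prime of $K'$ of degree one, then $Z_p$ is a trivial representation of the Galois group of $K'_v=\bQ_p$. Frobenius thus acts trivially on \eqref{cris}, which means that $\varphi_v$ commutes with $Z_\dR\otimes K'_v$.
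\end{proof}

For the next statement, $W$ and $D$ play no role. Let $\cH=R^df_*\Omega^\bullet_{Y/S}$, with its Gauss--Manin connection $\nabla$. For a subbundle $\cL\subseteq\cH$, let $\langle\cL\rangle$ be the smallest $\nabla$--stable submodule containing $\cL$. It is again a subbundle.

\begin{prop}\label{cartier}
Let $\cL\subseteq\Fil^d\cH=f_*\omega_{Y/S}$ be a non--zero subbundle. Suppose that $\langle\cL\rangle_s=\varepsilon H_\dR$ for an idempotent $\varepsilon\in\End(H_\dR)$ which commutes with $\varphi_v$ for almost all $v$ of degree one. Then for almost all such $v$, the Cartier operator of $Y_v$ does not vanish on the subsheaf $\omega_{S_v}\otimes\cL_v\subseteq f_*\omega_{Y_v}$.
\end{prop}
\begin{proof}
Near $s$, choose sections $u_0,\dots,u_k$ of $\cL$ with $u_0(s)\neq0$, such that the values at $s$ of finitely many iterated derivatives of the $u_i$ span $\varepsilon H_\dR$. We discard finitely many primes, so that this remains true modulo $v$. We also arrange that $\varepsilon$ is integral, and that Hodge and de Rham cohomology are locally free, commute with base change, and satisfy Hodge--de Rham degeneration. Fix a remaining prime $v$ of degree one and work modulo $v$. Write $\overline H=H^d_\dR(Y_{s,v}/\bF_p)$. Suppose that the Cartier operator vanishes on $\omega_S\otimes\cL$.

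\medskip
\noindent\textbf{Step 1:} \emph{Every class in $\varepsilon\overline H$ vanishes Zariski locally on $Y_{s,v}$.}

\medskip
Take \'etale coordinates $t$ on $S$, and complete them locally to \'etale coordinates $(t,x)$ on $Y$. A section of $\cL$ can be written as
\[ u=\sum_{I,J}c_{I,J}^p\,t^Ix^J\,dx, \]
where the entries of $I$ and $J$ lie between $0$ and $p-1$. Let $I_0$ and $J_0$ have all entries equal to $p-1$. For every $I$, our assumption gives
\[ 0=C(t^{I_0-I}dt\wedge u)=c_{I,J_0}\,dt\wedge dx. \]
The terms with $J\neq J_0$ are exact in $\Omega^\bullet_{Y/S}$. Hence the class of $u$ vanishes locally on $Y$.

The connection $\nabla$ is the connecting map of a short exact sequence of complexes on $Y$, so it commutes with restriction to open subsets of $Y$ (\cite[\S3]{Kat70}). All iterated derivatives of the $u_i$ therefore vanish locally on $Y$. Restricting them to $Y_{s,v}$ finishes this step.

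\medskip
\noindent\textbf{Step 2:} \emph{The subspace $\varepsilon\overline H$ is orthogonal to the image of Frobenius.}

\medskip
Let $\Omega^\bullet$ be the de Rham complex of $Y_{s,v}$. The reduction $\overline\varphi$ of $\varphi_v$ is the composition
\[ \overline H\to H^d(\cO)\xrightarrow{\ \sim\ }H^d(\cH^0(\Omega^\bullet))\to\overline H. \]
The last arrow is injective, since Hodge--de Rham degeneration implies degeneration of the conjugate spectral sequence (\cite[\S2.3]{Kat72}). Thus $\ker\overline\varphi=\Fil^1\overline H$.

By Step 1, a class in $\varepsilon\overline H$ comes from $H^d(\tau_{\leq d-1}\Omega^\bullet)$. Its product with a class from $H^d(\cH^0(\Omega^\bullet))$ then comes from $H^{2d}(\tau_{\leq d-1}\Omega^\bullet)$. This group is zero, because $\dim Y_{s,v}=d$.

\medskip
\noindent\textbf{Step 3:} \emph{Reach a contradiction.}

\medskip
Let $\varepsilon^t$ be the transpose of $\varepsilon$ for the Poincar\'e pairing. Since $\varphi_v$ multiplies this pairing by $p^d$, it commutes with $\varepsilon^t$ too. Step 2 says that $\varepsilon^t\overline\varphi=0$. Hence $\overline\varphi\varepsilon^t=0$, and so $\varepsilon^t\overline H\subseteq\Fil^1\overline H$. The element $u_0(s)$ is fixed by $\varepsilon$ and lies in $\Fil^d\overline H$, which is orthogonal to $\Fil^1\overline H$. For every $y\in\overline H$, we obtain
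\[ \langle u_0(s),y\rangle=\langle u_0(s),\varepsilon^ty\rangle=0. \]
This contradicts $u_0(s)\neq0$.
\end{proof}

\subsection{The sum map}\label{sum}

Let $X$ be a smooth projective variety of dimension $n$ over $\overline\bQ$, and let $a\colon X\to A$ be generically finite onto its image. Assume that a finite group $\Gamma$ acts faithfully on $X$ over $A$, and that $X/\Gamma\to a(X)$ is birational. Fix a primitive idempotent $\iota\in\overline\bQ[\Gamma]$ and an integer $r\geq1$. Put
\[ Y=X^r,\qquad \sigma(x_1,\dots,x_r)=\sum_i a(x_i),\qquad W=\Gamma^r\rtimes\mathfrak S_r. \]
The group $W$ acts on $Y$ over $A$. Consider the idempotent
\[ e=\iota^{\otimes r}\cdot\frac1{r!}\sum_{w\in\mathfrak S_r}\sgn(w)^{n+1}w\ \in\ \overline\bQ[W]. \]
Since $\iota\,\overline\bQ[\Gamma]\,\iota=\overline\bQ\iota$, we have $e\,\overline\bQ[W]\,e=\overline\bQ e$. Thus $e$ has rank at most one on every irreducible representation of $W$. Let $\cR$ be the regular part of $\sigma_*\omega_Y$. Its direct summand $\cG=e\cR$ is M--regular.

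\begin{prop}\label{nonzero}
Assume that $\cG\neq0$. There is a number field of definition $K'$ such that, for almost all primes $v$ of $K'$ of degree one, the Cartier operator of $Y_v$ does not vanish on $\cG_v\subseteq\sigma_*\omega_{Y_v}$.
\end{prop}
\begin{proof}
Let $X\to\overline X\to A$ be the Stein factorization of $a$. Let $\pi\colon Y\to\overline X^r$ be the induced birational morphism, and let $Y^\circ\subseteq Y$ be the open subset on which it is an isomorphism. Let $\MM$ be the pushforward to $A$ of the intersection Hodge module of $\overline X$. As $\overline X\to A$ is finite, $\MM$ is the intermediate extension of the local system given by the regular representation of $\Gamma$. Hence $\iota\MM_\bC$ is simple.

\medskip
\noindent\textbf{Step 1:} \emph{Set up the situation of \S\ref{family}.}

\medskip
Choose a $W$--invariant reduced divisor $D_0\subseteq Y$ containing $Y\setminus Y^\circ$ and the support of an ample effective divisor $\eta$. Let $D$ be the disjoint union of resolutions of its components. Choose a smooth dense open subset $S\subseteq\sigma(Y)$ such that:
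\begin{itemize}
\item $Y$ and $D$ are smooth over $S$, of relative dimensions $d$ and $d-1$ (the part of $D$ over $S$ may be empty);
\item the cohomology sheaves of $\MM_\bC^{*r}$ are local systems on $S$;
\item $\cG|_S=\omega_S\otimes\cL$ for a subbundle $\cL\subseteq\Fil^d\cH$.
\end{itemize}
We have $\cL\neq0$, because $\sigma_*\omega_Y$ is torsion--free on $\sigma(Y)$. Choose $s\in S(\overline\bQ)$, and a number field over which all these algebraic data are defined.

Let $H$ and $T$ be as in \S\ref{family}. They are the fibers of variations of Hodge structure $\bT\subseteq\bH$. By Poincar\'e duality, $T^\perp$ is the image of the Gysin map from $D_s$. So \cite[Corollaire 8.2.8]{Del74} gives
\begin{equation}\label{perp}
T^\perp=\ker\bigl(H\to H^d(Y_s\setminus D_0,\bQ)\bigr).
\end{equation}
In particular, $T$ is $W$--stable. By the projection formula, cup product with $\eta$ kills $T$. Thus $T$ is a sub--Hodge structure of primitive cohomology, and the Hodge--Riemann relations give $H=T\oplus T^\perp$. We can therefore form $\cE$ and $Z$. Note also that $H^{d,0}\subseteq T_\bC$, since $\dim D_s<d$.

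\medskip
\noindent\textbf{Step 2:} \emph{The Hodge module $\IC(\bT)$ is a $\Gamma^r$--equivariant direct summand of $\MM_r$.}

\medskip
The decomposition theorem provides a morphism of complexes of Hodge modules $\pi_*\bQ_Y[rn]\to\IC_{\overline X^r}$ which is the identity over $Y^\circ$. By averaging, we make it $\Gamma^r$--equivariant. If $j\colon Y^\circ\to\overline X^r$ is the inclusion, then by adjunction the restriction map $\pi_*\bQ_Y[rn]\to j_*\bQ_{Y^\circ}[rn]$ factors through this morphism.

Push forward to $A$, apply $\cH^0$ and restrict to $S$. We get an equivariant morphism $\bH[\dim S]\to\MM_r|_S$. A class in its kernel restricts to zero on $Y_s\cap Y^\circ$, so it lies in $T^\perp$ by \eqref{perp}. Hence $\bT[\dim S]$ embeds in $\MM_r|_S$. Semisimplicity and a second averaging give the assertion.

\medskip
\noindent\textbf{Step 3:} \emph{The algebra $\cE_\bC$ preserves $\cL$.}

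\medskip
By the theorem of the fixed part, $\cE_\bC$ is spanned by elements of pure type. Let $\alpha\in\cE_\bC$ have type $(j,-j)$. If $j=0$, then $\alpha$ preserves $\cR$ by Lemma \ref{endo}(1). It commutes with $e$, so it preserves $\cG$ and hence $\cL$.

Suppose that $j\neq0$. Let $\nu$ be the projector of $\bT_\bC$ onto the sum of the isotypic components whose intermediate extension is negligible. Euler characteristics are invariant under automorphisms of the coefficient field, so $\nu$ is rational. It lies in $Z$. It has type $(0,0)$, because the connected group defining the Hodge structure acts trivially on the \'etale algebra $Z$. Lemma \ref{endo}(2) gives $\nu\cL=0$.

By Step 2, we may extend $\alpha e$ by zero to an endomorphism of $\MM_{r,\bC}$ of type $(j,-j)$. It satisfies $\alpha e=\iota_r\alpha e\iota_r$, so its image is negligible by Proposition \ref{pure}. This means that $\alpha e=\nu\alpha e=\alpha e\nu$. Since $e$ is the identity on $\cL$, we conclude that $\alpha\cL=0$.

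\medskip
\noindent\textbf{Step 4:} \emph{Apply the results of \S\ref{family}.}

\medskip
Write $T_\bC=\bigoplus_{i,k}U_i\otimes R_k\otimes Q_{ik}$. Here the $U_i$ and the $R_k$ are distinct irreducible representations of $\pi_1(S(\bC),s)$ and of $W$ respectively, and the $Q_{ik}$ are multiplicity spaces. Then $\cE_\bC=\prod\End(Q_{ik})$. Since $\dim eR_k\leq1$, the non--zero summands $U_i\otimes eR_k\otimes Q_{ik}$ of $eT_\bC$ are simple and pairwise non--isomorphic under the joint action of the monodromy and $\cE_\bC$.

The subspace $\langle\cL\rangle_s\otimes\bC\subseteq eT_\bC$ is stable under the monodromy, and it is stable under $\cE_\bC$ by Step 3. It is therefore a sum of some of these summands. In other words, it is the image of $\varepsilon=ez$ for an idempotent $z\in Z\otimes\bC$.

Enlarge the number field as in Proposition \ref{center}. At almost all primes $v$ of degree one, $\varphi_v$ commutes with $z$. It also commutes with $e$, because it is linear and commutes with $W$. Proposition \ref{cartier} now gives the result.
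\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n$ over a number field $K$, and let $a\colon X\to A$ be generically finite onto its image. There is a finite extension $K'/K$ with the following property. For almost all primes $v$ of $K'$ of degree one and for general $P\in\hA_{\bar v}$, we have $H^i(X_{\bar v},P)=0$ for $i\neq n$, and all the Frobenius maps $H^i(X_{\bar v},P)\to H^i(X_{\bar v},P^p)$ are bijective.
\end{thm}
\begin{proof}
By generic vanishing (\cite{GL87,Hac04}), $H^i(X,\omega_X\otimes P)=0$ for $i>0$ and general $P$. By semicontinuity, the same holds on almost all reductions. For general $P$, the source and the target of $C_P$ then both have dimension $\chi(X,\omega_X)$. By Serre duality, it is enough to show that $C_P$ is injective for general $P$.

Take a Galois closure of the function field of $X_{\overline\bQ}$ over that of its image in $A$. By equivariant resolution, it has a smooth projective model $X'$ which maps to $X_{\overline\bQ}$ and on which the Galois group $\Gamma$ acts. Almost all reductions of $X'\to X$ are generically \'etale. Pullback of twisted top forms along them is injective and commutes with $C_P$. We may therefore replace $X$ by $X'$, and place ourselves in the situation of \S\ref{sum}.

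Write $1\in\overline\bQ[\Gamma]$ as a sum of primitive orthogonal idempotents, and enlarge $K$ so that they lie in $K[\Gamma]$. At primes of degree one their reductions have coefficients in $\bF_p$, so they commute with $C_P$. Fix one of them, say $\iota$, and put
\[ E(P)=\iota H^0(X,\omega_X\otimes P). \]
Let $r$ be the dimension of $E(P)$ for general $P$. By generic base change, this number is the same on almost all reductions. We show that $C_P$ is injective on $E(P^p)$ for general $P$, and we may assume that $r\geq1$.

Form $Y$, $\sigma$, $e$ and $\cG$ with these $\iota$ and $r$. We have $\sigma^*P\cong(a^*P)^{\boxtimes r}$, and exchanging two forms of degree $n$ introduces the sign $(-1)^n$. The K\"unneth formula thus gives
\begin{equation}\label{wedge}
eH^0(Y,\omega_Y\otimes P)=\bigwedge\nolimits^rE(P),
\end{equation}
both in characteristic zero and on almost all reductions. This space is non--zero for general $P$, so $\cG\neq0$ by Theorem \ref{CJ}.

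Let $K'$ and $v$ be as in Proposition \ref{nonzero}. The loci where the cohomology of $\cG\otimes P$ does not vanish are closed in an integral model of $\hA$, and their fiber dimensions are constant away from finitely many primes. So we may assume that $\cG_{\bar v}$ is M--regular. The Cartier operator gives a non--zero morphism $F_*\cG_{\bar v}\to\sigma_*\omega_{Y_{\bar v}}$. By Lemma \ref{detect} and \eqref{wedge}, there is $P\in\hA_{\bar v}$ such that $\dim E(P^p)=r$ and the twisted Cartier operator of $Y_{\bar v}$ is non--zero on $\bigwedge^rE(P^p)$.

The Cartier operator of a product is the tensor product of those of the factors. The map we have just obtained is therefore $\bigwedge^rC_P$, and so $C_P$ is injective on $E(P^p)$. Equivalently,
\[ H^0\bigl(A_{\bar v},\iota\,a_*B^n_{X_{\bar v}}\otimes P\bigr)=0. \]
This condition is open in $P$, so it holds for general $P$. To finish, take the compositum of the fields $K'$ and the intersection of the open subsets of $\hA_{\bar v}$, over the finitely many $\iota$.
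\end{proof}

\begin{remblank}
It follows that $B^1\otimes P$ and $B^n\otimes P$ have no cohomology for general $P$. On a surface, these are all the sheaves of locally exact forms. In that case we obtain ordinarity in the sense of Bloch and Kato after a general twist.
\end{remblank}

Theorem \ref{B} is the next statement, applied to a model of the Albanese morphism.

\begin{thm}\label{dense}
Let $R\supseteq\bZ$ be a finitely generated domain. Let $\mathcal X$ be smooth and projective over $R$ with geometrically connected fibers, and let $a\colon\mathcal X\to\mathcal A$ be a morphism to an abelian scheme which is generically finite onto its image on every fiber. Then the closed points $x\in\Spec R$ for which $(\mathcal X_{\bar x},a_{\bar x})$ is weakly ordinary after a general twist are dense.
\end{thm}
\begin{proof}
We specialize to a number field, as in \cite{MS11}. For $0\neq h\in R$, the Nullstellensatz gives a homomorphism from $R[1/h]$ to a number field $K$. Its image lies in $\cO_K[1/N]$ for some $N$. Apply Theorem \ref{main} to the fiber over $K$. Any of the resulting primes not dividing $N$ lies over a closed point of $\Spec R[1/h]$ with the required property.
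\end{proof}

For Theorem \ref{C}, we follow the counting argument used for curves in \cite{Ray82,Tam03}.

\begin{thm}\label{covers}
Let $v$ be as in Theorem \ref{main}. For $N$ prime to $p$, let $X_N\to X_{\bar v}$ be the pullback of multiplication by $N$ on $A_{\bar v}$. Then $\dim_{\bF_p}H^i_{\text{\'et}}(X_N,\bF_p)$ equals $\chi(X,\omega_X)N^{2g}+O(N^{2g-1})$ if $i=n$, and is $O(N^{2g-1})$ otherwise.
\end{thm}
\begin{proof}
We drop $\bar v$ from the notation. Let $U\subseteq\hA$ be a dense open subset on which the conclusion of Theorem \ref{main} holds. We first bound the number of $N$--torsion points outside $U$. Let $B$ be a component of $\hA\setminus U$, of dimension $m\leq g-1$, and let $L$ be a symmetric very ample line bundle on $\hA$. Choose $m$ divisors in $|L|$ through the origin whose intersection with $[N](B)$ is finite. Their pullbacks by $[N]$ contain $\hA[N]$, so
\[ \#(B\cap\hA[N])\leq N^{2m}(L^m\cdot B)=O(N^{2g-2}). \]

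Call $P\in\hA[N]$ \emph{good} if $P^{p^j}\in U$ for all $j\geq0$. The map $P\mapsto P^p$ permutes $\hA[N]$ with orbits of size at most $N$. Hence only $O(N^{2g-1})$ points are not good.

By the Artin--Schreier sequence, $\dim_{\bF_p}H^i_{\text{\'et}}(X_N,\bF_p)$ is the dimension of the largest subspace of
\[ H^i(X_N,\cO_{X_N})=\bigoplus_{P\in\hA[N]}H^i(X,P) \]
on which Frobenius acts bijectively. This subspace contains the sum over all good $P$. Each good $P$ contributes $\chi(X,\omega_X)$ if $i=n$, and zero otherwise. The other points contribute $O(N^{2g-1})$ in total, since $h^i(X,P)$ is bounded on $\hA$.
\end{proof}

We end with two examples about the hypotheses.

\begin{example}\label{triple}
Let $A$ be an abelian surface over a number field, let $L$ be ample, and let $a\colon X\to A$ be the cyclic triple cover branched along a smooth member of $|L^3|$. Then $a_*\cO_X=\cO_A\oplus L^{-1}\oplus L^{-2}$. Hence $H^1(X,\cO_X)=H^1(A,\cO_A)$, and $\hA\to\Pic^0(X)$ is surjective. For every $P$, the space $H^2(X,P)$ has summands $H^2(A,L^{-1}\otimes P)$ and $H^2(A,L^{-2}\otimes P)$, of dimensions $h^0(L)$ and $4h^0(L)$. All of this holds on almost all reductions as well.

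Frobenius multiplies the $\bZ/3$--grading of $a_*\cO_X$ by $p$. If $p\equiv2\pmod3$, it sends the larger summand for $P$ into the smaller summand for $P^p$, so it is never injective. Thus Theorem \ref{A} cannot hold at all large primes.
\end{example}

\begin{example}\label{product}
Let $X_1$ be any smooth projective variety in characteristic zero, and let $X_2$ be a curve of genus two. Suppose that Theorem \ref{dense} held without the assumption of generic finiteness. Apply it to the map from $X_1\times X_2$ to the Jacobian of $X_2$. For non--trivial $P$, we have
\[ H^{i+1}(X_1\times X_2,P)=H^i(X_1,\cO_{X_1})\otimes H^1(X_2,P), \]
and the second factor is a line. So $X_1$ would have a dense set of weakly ordinary reductions. Conversely, the weak ordinarity conjecture implies Theorem \ref{dense} for arbitrary morphisms, by semicontinuity.
\end{example}

\end{document}
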